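\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\crs}{\mathrm{cr}}

\begin{document}

\title{A short computation of the $\Z_2$-genus of Kuratowski minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$\Z_2$-genus} of a graph is the least genus of an orientable surface on
which the graph can be drawn so that any two nonadjacent edges cross evenly. Fulek
and Kyn\v{c}l proved that it equals the genus for $K_{3,t}$ and for $t$ copies of
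$K_5$ or $K_{3,3}$ glued along at most two vertices, and that the same holds for the
Euler genus. We give a short proof. All the lower bounds come from one parity count,
which produces two cycles with odd intersection number that meet only in a
prescribed vertex of $K_5$ or a prescribed edge of $K_{3,3}$. For the glued graphs
we prescribe this vertex or edge away from the shared vertices, and the intersection
matrix becomes triangular. We also shorten the deduction, from a theorem of Robertson
and Seymour, that graphs of bounded $\Z_2$-genus have bounded genus.
\end{abstract}

\section{Introduction}

Two edges of a graph are \emph{independent} if they have no common endpoint, and a
drawing is \emph{independently even} if any two independent edges have an even number
of crossings. The \emph{genus} $\g(G)$ and the \emph{$\Z_2$-genus} $\g_0(G)$ of a
graph $G$ are the least $g$ for which the orientable surface $M_g$ carries an
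embedding of $G$ and an independently even drawing of $G$, respectively. If we allow
all surfaces and minimize their Euler genus, we get the \emph{Euler genus} $\eg(G)$
and the \emph{Euler $\Z_2$-genus} $\eg_0(G)$. These notions originate in the
following classical result.

\begin{theorem}[The Hanani--Tutte theorem~\cite{Ha34,Tu70}]
A graph with an independently even drawing in the plane is planar.
\end{theorem}

The analogous statement holds on the projective plane~\cite{PSS09} and on the
torus~\cite{FPS21}, but it fails on $M_4$~\cite{FK19a}. Schaefer and
\v{S}tefankovi\v{c} asked whether an approximate version holds on all surfaces.

\begin{problem}[\cite{SS13}]\label{problem}
Can $\g(G)$ be bounded in terms of $\g_0(G)$, and $\eg(G)$ in terms of $\eg_0(G)$?
\end{problem}

Robertson and Seymour~\cite{RS24} showed that every graph of large Euler genus has a
\emph{$t$-Kuratowski graph} as a minor: either $K_{3,t}$, or $t$ copies of $K_5$ or
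$K_{3,3}$ glued along at most two vertices. The main theorem of Fulek and
Kyn\v{c}l~\cite{FK22} says that these graphs satisfy $\g_0=\g$ and $\eg_0=\eg$. It
leads to a positive answer to Problem~\ref{problem}.

The longest part of their proof concerns copies glued along two
vertices~\cite[Section~6.4]{FK22}. It passes to a drawing in the plane with
crosscaps, normalizes that drawing along a spanning tree by a lemma
from~\cite{SS13}, applies Kleitman's parity theorem~\cite{Kl76}, and analyzes several
kinds of fundamental cycles. For copies sharing at most one vertex they invoke the
block additivity theorem of~\cite{SS13}. Their later estimate for general
$2$-amalgamations~\cite{FK19b} has an error term and does not give the exact values.

We prove the theorem without any of these steps. Our tool is Lemma~\ref{lemma_hub}.
It finds two cycles with odd intersection number that meet only in a \emph{hub}, which
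is a vertex of $K_5$ or an edge of $K_{3,3}$. The new observation is that the hub may
be placed \emph{away from the shared vertices}. The two cycles then have exactly the
disjointness properties that the rank argument needs, and one paragraph gives the Euler
$\Z_2$-genus bound for all seven families of glued graphs.

The other ingredients are known. The use of the intersection form and of a triangular
matrix is due to Fulek and Kyn\v{c}l, as are the $K_{3,3}$ case of
Lemma~\ref{lemma_hub} and its application to $K_{3,t}$~\cite[Section~6.3]{FK22}. The
$K_5$ case of the lemma is a special case of a result of Pat\'ak and
Tancer~\cite[Proposition~16]{PT24}; Kogan and A.~Skopenkov~\cite{KS21} derive it from
the linking of four points on a circle. We prove both cases from this same count. The
passage from $K_{3,3}$ to $K_5$ is in the spirit of M.~Skopenkov's almost embedding
of $K_5$ into $K_{3,3}$~\cite{Sk03}.

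Section~\ref{section_prelim} contains the definitions and the upper bounds, and
Section~\ref{section_results} the statements. The theorem is proved in
Section~\ref{section_lower}. Section~\ref{section_large}, which is not needed for the
theorem, returns to Problem~\ref{problem}.

\section{Preliminaries}\label{section_prelim}

\subsection{Graphs on surfaces}

Graphs are finite and simple, and a graph is \emph{subcubic} if its maximum degree is
at most $3$. Surfaces are compact, connected and without boundary; see~\cite{MT01} for
background. The surface $M_g$ has Euler genus $2g$, and the nonorientable surface $N_g$
has Euler genus $g$. Hence
\begin{equation}\label{eq_trivial}
\g_0(G)\le\g(G),\qquad \eg_0(G)\le\eg(G),\qquad \eg_0(G)\le 2\g_0(G).
\end{equation}

Drawings are in general position: edges are simple curves with no vertices in their
interiors, and apart from common endpoints they meet only in finitely many crossings,
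each involving two edges. We write $\crs(e,f)$ for the number of crossings of $e$ and
$f$. The \emph{facewidth} of an embedding on a surface other than the sphere is the
least number of vertices on a noncontractible simple closed curve that meets the graph
only in vertices.

The following theorem is needed only for subcubic graphs. It plays no role for the
$t$-Kuratowski graphs.

\begin{theorem}[The weak Hanani--Tutte theorem~{\cite[Lemma~3]{CN00}}]
\label{theorem_weak}
If $G$ can be drawn on $M_g$ so that every two edges, adjacent or not, cross evenly,
then $G$ embeds on $M_g$.
\end{theorem}

\subsection{Special graphs}

\subsubsection{Projective walls}

The \emph{projective $t$-wall} is a brick wall with $t$ rows, closed up into a
M\"obius strip; coordinates are given in~\cite[Section~2.2.1]{FK22}. It is subcubic and
embeds on the projective plane with facewidth $t$. A graph embedded on the projective
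plane with facewidth $r\ge3$ has genus $\lfloor r/2\rfloor$~\cite{FHRR95}, so the genus
of these walls is unbounded.

\subsubsection{Kuratowski graphs}\label{section_upper}

With the lettering of~\cite{FK22}, the eight types of \emph{$t$-Kuratowski graphs} are:
\begin{itemize}
\item a) the graph $K_{3,t}$;
\item b), c) $t$ disjoint copies of $K_5$, or of $K_{3,3}$;
\item d), e) $t$ copies of $K_5$, or of $K_{3,3}$, glued along one vertex $x$;
\item f), g) $t$ copies of $K_5$, or of $K_{3,3}$, glued along one edge $xy$;
\item h) $t$ copies of $K_{3,3}$ glued along two nonadjacent vertices $x,y$.
\end{itemize}
Their genus and Euler genus are classical; see~\cite[Section~2.2.2]{FK22}. We need
only the upper bounds, which we now recall.

By Ringel's theorems~\cite{Ri65a,Ri65b}, for $t\ge3$ the graph $K_{3,t}$ embeds on
$M_{\lceil(t-2)/4\rceil}$ and on $N_{\lceil(t-2)/2\rceil}$.

Both $K_5$ and $K_{3,3}$ embed on $M_1$ and on $N_1$. Taking connected sums, we see that
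types b) and c) embed on $M_t$ and on $N_t$. So do types d) and e): join the copies of
$x$ by edges through the connecting tubes and contract these edges.

Types f)--h) embed on every surface $S$ of Euler genus $g\ge t$, and in particular on
$M_{\lceil t/2\rceil}$ and on $N_t$. Represent $S$ by the standard $2g$-gon, whose
corners are all identified to one point $x$, and put $y$ in its center. The segments
from $y$ to the corners cut $S$ into $g$ quadrilaterals. Each has corners
$x_1,y_1,x_2,y_2$ in this order, where $x_i$ is a copy of $x$ and $y_i$ is a copy of
$y$. Draw the edge $xy$, if present, along a segment, and give each of the $t$ copies
its own quadrilateral. For type f), draw a triangle $pqr$ inside it and add the edges
$x_1p$, $x_1q$, $y_1q$, $y_1r$, $x_2r$, $y_2p$. For type h), do the same with the three
edges of the triangle replaced by a new vertex joined to $p,q,r$. For type g), draw a
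$4$-cycle and join its vertices, in order, to the four corners.

\section{Our results}\label{section_results}

We give a new proof of the following theorem, which is Theorem~7 of~\cite{FK22}
together with the cases that are quoted there from~\cite{SS13}.

\begin{theorem}[\cite{FK22}]\label{theorem_main}
Let $t\ge3$.
\begin{enumerate}
\item[{\rm 1)}] If $G=K_{3,t}$, then $\g_0(G)=\g(G)=\lceil(t-2)/4\rceil$ and
$\eg_0(G)=\eg(G)=\lceil(t-2)/2\rceil$.
\item[{\rm 2)}] If $G$ is a $t$-Kuratowski graph of type f), g) or h), then
$\g_0(G)=\g(G)=\lceil t/2\rceil$ and $\eg_0(G)=\eg(G)=t$.
\item[{\rm 3)}] If $G$ is a $t$-Kuratowski graph of type b), c), d) or e), then
$\g_0(G)=\g(G)=t$ and $\eg_0(G)=\eg(G)=t$.
\item[{\rm 4)}] If $G$ is the projective $t$-wall, or any other subcubic graph, then
$\g_0(G)=\g(G)$.
\end{enumerate}
\end{theorem}

In Section~\ref{section_large} we combine this with the theorem of Robertson and
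Seymour~\cite{RS24} to obtain the following consequence, also from~\cite{FK22}.

\begin{corollary}\label{cor_bounded}
Both questions in Problem~\ref{problem} have a positive answer.
\end{corollary}

\section{Lower bounds on the $\Z_2$-genus and Euler $\Z_2$-genus}
\label{section_lower}

By~\eqref{eq_trivial} and Section~\ref{section_upper}, parts 1)--3) of
Theorem~\ref{theorem_main} reduce to the lower bounds on $\eg_0$ and, in part 3), the
lower bound on $\g_0$.

\subsection{$\Z_2$-homology of curves}

We use the following standard properties of the intersection form;
see~\cite[Chapter~5]{Hau14}.

\begin{fact}\label{fact_form}
Let $S$ be a surface of Euler genus $g$. Every closed curve on $S$ has a class in the
$g$-dimensional vector space $H_1(S;\Z_2)$, and homotopic curves have the same class.
There is a symmetric bilinear form $\Omega$ on this space whose value on two closed
curves in general position is the parity of their number of crossings. If $S$ is
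orientable, then $\Omega(\alpha,\alpha)=0$ for all $\alpha$.
\end{fact}

A point where two curves only touch is not counted, since a small deformation removes
it. We identify a cycle of a drawn graph with the class of its curve. Two consequences
of Fact~\ref{fact_form} will be used throughout.
\begin{itemize}
\item Every matrix of the form $(\Omega(\alpha_i,\beta_j))_{i,j}$ has rank at most $g$
over $\Z_2$.
\item In an independently even drawing, vertex-disjoint cycles $A,B$ satisfy
$\Omega(A,B)=0$.
\end{itemize}

\subsection{Cycles through a hub}

A \emph{hub} of $K_5$ is any of its vertices, and a \emph{hub} of $K_{3,3}$ is any of
its edges, taken with both endpoints. Let $K$ be one of these two graphs and let $Z$ be
a hub. There are four vertices $v_1,\dots,v_4$ outside $Z$, each joined to $Z$ by exactly
one edge. They induce a graph $K-Z$, which is $K_4$ or a $4$-cycle. For an edge $v_iv_j$
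of $K-Z$, let $C_{ij}$ be the triangle or $4$-cycle with vertex set
$V(Z)\cup\{v_i,v_j\}$.

\begin{lemma}\label{lemma_hub}
In every independently even drawing of $K$ on a surface,
\[
\sum \Omega(C_{ij},C_{kl})=1,
\]
where the sum is over the perfect matchings $\{v_iv_j,v_kv_l\}$ of $K-Z$. In
particular, $K$ has cycles $A,B$ with $A\cap B=Z$ and $\Omega(A,B)=1$.
\end{lemma}

\begin{proof}
Consider four curves $e_1,\dots,e_4$ that start at a point $o$ and are otherwise in
general position. For a partition $ij|kl$ of $\{1,2,3,4\}$ into pairs, let $n(ij|kl)$ be
the number of crossings of $e_i\cup e_j$ with $e_k\cup e_l$. Here $o$ counts as a
crossing if the two pairs alternate around it, which happens for exactly one of the
three partitions. Every other crossing of two of the curves is counted by exactly two
partitions. Hence
\begin{equation}\label{eq_count}
n(12|34)+n(13|24)+n(14|23)\equiv1\pmod 2.
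\end{equation}

Let $K=K_5$, let $o$ be the hub, and let $e_i=ov_i$. The edge $v_iv_j$ is independent of
every edge of $C_{kl}$, and $v_kv_l$ is independent of every edge of $C_{ij}$. Therefore
$\Omega(C_{ij},C_{kl})\equiv n(ij|kl)$, and the lemma is~\eqref{eq_count}.

Let $K=K_{3,3}$ and $Z=oq$, with $v_1,v_2$ adjacent to $o$ and $v_3,v_4$ adjacent to
$q$. Put $e_1=ov_1$ and $e_2=ov_2$. To obtain $e_3$ and $e_4$, slide $q$ along the hub
into $o$, dragging $qv_3$ and $qv_4$ behind it. Thus $e_3$ and $e_4$ leave $o$ next to
each other and follow $oq$ side by side, and every edge $f$ not incident with $q$
satisfies
\begin{equation}\label{eq_slide}
\crs(f,e_j)=\crs(f,oq)+\crs(f,qv_j)\qquad(j=3,4).
\end{equation}
Let $\{i,k\}=\{1,2\}$ and $\{j,l\}=\{3,4\}$. The cycle $C_{ij}$ is homotopic to the
closed curve formed by $e_i$, $v_iv_j$ and $e_j$, and similarly for $C_{kl}$. The edge
$v_iv_j$ is independent of $v_kv_l$, $ov_k$, $oq$ and $qv_l$, so by~\eqref{eq_slide} it
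crosses each of $v_kv_l$, $e_k$, $e_l$ evenly. The symmetric statement holds for
$v_kv_l$. So again $\Omega(C_{ij},C_{kl})\equiv n(ij|kl)$. The remaining partition
$12|34$ does not alternate around $o$, and by~\eqref{eq_slide},
\[
n(12|34)=\sum_{i=1}^{2}\bigl(2\,\crs(ov_i,oq)+\crs(ov_i,qv_3)+\crs(ov_i,qv_4)\bigr).
\]
This number is even, since $ov_i$ is independent of $qv_3$ and $qv_4$. The lemma now
follows from~\eqref{eq_count}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem_main}, part 1)}

Here we follow Fulek and Kyn\v{c}l; the rank estimate is de Caen's~\cite{Ca91}.

\begin{proposition}
We have $\eg_0(K_{3,t})\ge(t-2)/2$.
\end{proposition}

\begin{proof}
Take an independently even drawing of $K_{3,t}$, with parts $\{a,b,c\}$ and
$\{u_0,\dots,u_{t-1}\}$, on a surface of Euler genus $g$. For $1\le i\le t-1$ consider
the cycles $A_i=au_0bu_i$ and $B_i=au_0cu_i$, and let $X=(\Omega(A_i,B_j))_{i,j}$. For
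$i\ne j$, apply Lemma~\ref{lemma_hub} to the $K_{3,3}$ on $a,b,c,u_0,u_i,u_j$ with the
hub $au_0$. It gives $X_{ij}+X_{ji}=1$. So $X+X^{\top}+J$ is the identity matrix of order
$t-1$, where $J$ is the all-ones matrix. Hence
$t-1\le 2\operatorname{rank}X+1\le2g+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem_main}, parts 2) and 3)}

The next proposition covers types b)--h) together.

\begin{proposition}\label{prop_glued}
Let $x,y$ be vertices of a graph $G$. Let $K^1,\dots,K^t$ be subgraphs of $G$, each
isomorphic to $K_5$ or $K_{3,3}$, no two of which share a vertex other than $x$ and $y$.
Then $\eg_0(G)\ge t$. If no two of them share a vertex other than $x$, then also
$\g_0(G)\ge t$.
\end{proposition}

\begin{proof}
Take an independently even drawing of $G$ on a surface $S$ of Euler genus $g$. Each
$K^i$ has a hub that avoids $x$ and $y$, since $K_5$ has five vertices and $K_{3,3}$ has
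three disjoint edges. By Lemma~\ref{lemma_hub}, there are cycles $A_i,B_i\subseteq K^i$
with $\Omega(A_i,B_i)=1$ such that neither $x$ nor $y$ lies on both of them. Name the two
cycles so that $x\notin B_i$, and number the copies so that those with $y\in A_i$ come
last. For $i<j$ the cycles $A_i$ and $B_j$ are vertex-disjoint: they do not share $x$,
and if $y\in A_i$, then $y\in A_j$ and so $y\notin B_j$. The matrix
$(\Omega(A_i,B_j))_{i,j}$ is therefore triangular with ones on the diagonal, and
$g\ge t$.

Now suppose that only $x$ is shared and that $S$ is orientable. Then $B_i$ is
vertex-disjoint from $A_j$ and $B_j$ for all $j\ne i$, and $\Omega(B_i,B_i)=0$. The
matrix of $\Omega$ on $A_1,\dots,A_t,B_1,\dots,B_t$ has the block form
$\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$. It is invertible, so
$g\ge2t$, and $S$ has at least $t$ handles.
\end{proof}

\begin{remark}
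It is also stated in~\cite[Section~6.4]{FK22} that for $t\ge2$ the bound $\eg_0\ge t$
survives the deletion of the edge $xy$ from a graph of type f) or g). Our argument gives
this too. The proof of Lemma~\ref{lemma_hub} allows edges to cross themselves, so we may
replace the edge $xy$ of $K^i$ by an $xy$-path in $K^t-xy$ for $i<t$, and by an $xy$-path
in $K^1-xy$ for $i=t$. Choose, name and order the first $t-1$ pairs of cycles as above.
Then $B_i\subseteq K^i-x$ for $i<t$, and the first $t-1$ rows and columns again form a
triangular matrix with ones on the diagonal. Name the last pair so that $y\notin A_t$.
Then $A_t\subseteq K^t-y$ is vertex-disjoint from $B_1,\dots,B_{t-1}$. The last row is
$(0,\dots,0,1)$, and the rank is still $t$.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem_main}, part 4)}

This is the standard argument, also used in~\cite{FK22}. At a vertex of degree at most
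$3$, any two edges are consecutive in the cyclic order. Interchanging them near the
vertex adds one crossing between them and no other crossing. We can thus turn an
independently even drawing of a subcubic graph into a drawing on the same surface in
which all pairs of edges cross evenly. Theorem~\ref{theorem_weak} then gives an
embedding. This completes the proof of Theorem~\ref{theorem_main}. \qed

\section{Graphs of large genus}\label{section_large}

We now deduce Corollary~\ref{cor_bounded}. As in~\cite[Section~5]{FK22}, we cut along
short noncontractible curves. Keeping track of the genus of subcubic subgraphs removes
the need for the distinguished faces and the potential function used there.

\subsection{Tools}

We use two theorems of Robertson and Seymour. The first appears in~\cite{FK22} as a
conjecture and is proved in the preprint~\cite{RS24}.

\begin{theorem}[{\cite[1.3]{RS24}}]\label{theorem_rs}
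For every $t\ge3$, the graphs with no $t$-Kuratowski minor have bounded Euler genus.
\end{theorem}

The formulation in~\cite{RS24} allows copies of different kinds to be mixed and omits
the edge $xy$. To get the form above, start with $3t+1$ copies, keep $t$ of the same
kind, and if necessary restore $xy$ by contracting a path in a spare copy.

\begin{theorem}[{\cite{RS88}, \cite[Theorem~5.9.2]{MT01}}]\label{theorem_width}
For every surface $S$ other than the sphere and every graph $W$ embeddable on $S$ there
is a $w$ such that every graph embedded on $S$ with facewidth at least $w$ has $W$ as a
minor.
\end{theorem}

\subsection{Proof of Corollary~\ref{cor_bounded}}

\begin{proposition}\label{prop_cut}
There is a function $h$ with the following property. If $\eg(G)\le k$ and every subcubic
subgraph of $G$ has genus at most $p$, then $\g(G)\le h(k,p)$.
\end{proposition}

\begin{proof}
We use induction on $k$, with $h(0,p)=0$. For $k\ge1$, choose a projective wall $W$ of
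genus greater than $p$, and take $w$ from Theorem~\ref{theorem_width} for $W$ and $N_k$.
Set $h(k,p)=k+w+2h(k-1,p+6w)$. The bound is clear if $\eg(G)<k$ or if $G$ embeds on an
orientable surface of Euler genus $k$. So assume that $G$ is embedded on $N_k$.

Since $W$ is subcubic, a $W$-minor in $G$ would give a subdivision of $W$ in $G$, which
the hypothesis excludes. Hence some noncontractible simple closed curve meets $G$ only in
vertices, and in fewer than $w$ of them. Cut along this curve and cap the boundary with
discs. We get one or two surfaces, each of Euler genus less than $k$. They carry a graph
$G'$ obtained from $G$ by splitting each vertex on the curve in two.

Deleting the new vertices from a subcubic subgraph of $G'$ removes at most $6w$ edges and
leaves a subgraph of $G$. Adding an edge raises the genus by at most $1$, so every
subcubic subgraph of $G'$ has genus at most $p+6w$. By induction,
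$\g(G')\le2h(k-1,p+6w)$. We recover $G$ from $G'$ by adding and contracting fewer than
$w$ edges, so $\g(G)\le h(k,p)$.
\end{proof}

Taking minors does not increase $\eg_0$. Indeed, we can contract an edge by sliding as in
Lemma~\ref{lemma_hub} and then smooth out the self-crossings of edges;
by~\eqref{eq_slide}, the drawing stays independently even. So by
Theorem~\ref{theorem_main}, a graph $G$ has no $t$-Kuratowski minor for
$t=2\eg_0(G)+3$, and Theorem~\ref{theorem_rs} bounds $\eg(G)$ in terms of $\eg_0(G)$.

By~\eqref{eq_trivial}, $\eg(G)$ is then also bounded in terms of $\g_0(G)$. By part 4) of
Theorem~\ref{theorem_main}, every subcubic subgraph of $G$ has genus at most $\g_0(G)$.
Proposition~\ref{prop_cut} now bounds $\g(G)$ in terms of $\g_0(G)$. \qed

\end{document}
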